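\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\qfor}{\quad\text{for }}
\begin{document}

\title[Hollow quasi-Fatou components]{The size and boundedness of hollow quasi-Fatou components of quasiregular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hollow quasi-Fatou components of quasiregular maps $f:\R^d\to\R^d$ of transcendental type. First, we show that the $k$th image of any such component contains a round ring whose radii satisfy $\log R_k/\log r_k\geq 1+c\,(K_I(f)K_O(f))^{-k/(d-1)}$, and that this rate is optimal in every dimension. This removes the finite connectivity hypothesis from a theorem of Nicks and Sixsmith, and sharpens their estimate. Second, we show that a hollow quasi-Fatou component can be unbounded, and that the Julia set can differ from the boundary of the fast escaping set. This disproves a conjecture of Bergweiler, Fletcher and Nicks. Finally, we show that the Julia set is nevertheless always perfect and of positive capacity.
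\end{abstract}
\maketitle

\section{Introduction}
Multiply connected Fatou components of transcendental entire functions are very well understood. This paper determines how much of what is known about their size survives for quasiregular maps of $\R^d$.

We begin with the result from complex dynamics. Given a Fatou component $U_0$ of $f$, write $U_k$ for the component that contains $f^k(U_0)$.
\begin{theorema}
Suppose that $U_0$ is a multiply connected Fatou component of a transcendental entire function. Then every $U_k$ is bounded. For large $k$, the domain $U_k$ contains an annulus $\{r_k<|z|<R_k\}$, where $r_k\to\infty$ and
\begin{equation}\label{BRS}
\liminf_{k\to\infty}\frac{\log R_k}{\log r_k}>1.
\end{equation}
\end{theorema}
Boundedness is due to Baker \cite{Baker}. Zheng \cite{Zheng} found annuli with $R_k/r_k\to\infty$, and Bergweiler, Rippon and Stallard \cite{BRS} proved \eqref{BRS}.

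Now let $d\geq2$, and let $f:\R^d\to\R^d$ be quasiregular and of \emph{transcendental type}, meaning that infinity is an essential singularity. As in \cite{BN}, a point belongs to the \emph{Julia set} $J(f)$ if $\R^d\setminus\bigcup_{k\geq1}f^k(V)$ has zero capacity for each of its neighbourhoods $V$. The complement $QF(f)$ of $J(f)$ is the \emph{quasi-Fatou set}. It is open and completely invariant, and we use the notation $U_k$ for its components too. A domain is \emph{hollow} if its complement has a bounded component. Nicks and Sixsmith \cite[Theorem 1.3]{NS2} proved the following.
\begin{theoremb}
Suppose that $U_0$ is a hollow quasi-Fatou component of a quasiregular map of transcendental type, and that $\R^d\setminus U_0$ has only finitely many components. Then, for large $k$, the domain $U_k$ contains a ring $\{r_k<|x|<R_k\}$, where $r_k\to\infty$ and $\frac1k\log\log (R_k/r_k)\to\infty$.
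\end{theoremb}
For bounded components of infinite connectivity they estimated the separation of the inner and outer boundaries of $U_k$, and the measure of $U_k$ \cite[Theorems 1.2 and 1.4]{NS2}, but did not obtain rings.

A comparison with Theorem~A raises three questions. Do the rings always exist? Do they satisfy \eqref{BRS}? Must $U_0$ be bounded? We answer all three. Write $M(r,f)$ and $m(r,f)$ for the maximum and minimum of $|f|$ on $\{|x|=r\}$. In terms of the inner and outer dilatations of $f$, set
$$
\kappa(f):=\big(K_I(f)K_O(f)\big)^{1/(d-1)}.
$$
\begin{theorem}\label{T:rings}
Suppose that $U_0$ is any hollow quasi-Fatou component of a quasiregular map $f:\R^d\to\R^d$ of transcendental type. Then there are $c>0$ and sequences $(r_k)$ and $(R_k)$ tending to infinity such that, for all large $k$:
\begin{enumerate}[(a)]
\item $r_{k+1}\geq M(r_k,f)$;
\item $\dfrac{\log R_k}{\log r_k}\geq 1+c\,\kappa(f)^{-k}$; and
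\item $\{x:r_k<|x|<R_k\}\subset f^k(U_0)\subset U_k$.
\end{enumerate}
\end{theorem}
Part (a) gives $\frac1k\log\log r_k\to\infty$, and part (b) gives $\log\log(R_k/r_k)\geq\log\log r_k-O(k)$. Hence Theorem~\ref{T:rings} contains Theorem~B, as well as \cite[Theorems 1.2 and 1.4]{NS2}. For an entire function we have $\kappa(f)=1$, and we recover \eqref{BRS}.

Our second result shows that \eqref{BRS} fails for quasiregular maps, and that the rate in (b) cannot be improved by any unbounded factor.
\begin{theorem}\label{T:sharp}
Suppose that $d\geq2$, that $K$ is sufficiently large in terms of $d$, and that $\beta_k\to\infty$. Then there is a quasiregular map $f:\R^d\to\R^d$ of transcendental type, with $K_I(f)=K_O(f)=K$, which has a quasi-Fatou component $U_0$ such that each $U_k$ equals a ring $\{r_k<|x|<R_k\}$, with $r_k\to\infty$ and
$$
\frac{\log R_k}{\log r_k}\leq 1+\beta_k\,\kappa(f)^{-k},\qfor\text{all large }k.
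$$
\end{theorem}

The question of boundedness goes back to \cite{NS1}, and is listed as open in \cite{BR,BuFN}. It is related to the \emph{fast escaping set}
$$
A(f):=\{x:\text{for some }\ell\in\N,\ |f^{k+\ell}(x)|\geq M^k(R,f)\text{ for all }k\in\N\}.
$$
Here $M^k$ is the $k$th iterate of $r\mapsto M(r,f)$, and all $R$ with $M^k(R,f)\to\infty$ give the same set \cite{BDF}. Bergweiler, Fletcher and Nicks \cite{BFN} conjectured that $J(f)=\partial A(f)$ always holds, and proved this when
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}=\infty.
\end{equation}
We show that Baker's theorem does not extend, that the conjecture is false, and that no finite lower bound can replace \eqref{growth}.
\begin{theorem}\label{T:unbounded}
Suppose that $d\geq2$ and $q\in\N$. Then there is a quasiregular map $f:\R^d\to\R^d$ of transcendental type such that:
\begin{enumerate}[(a)]
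\item $f$ has an unbounded hollow quasi-Fatou component $U$;
\item $U$ contains both an attracting fixed point and points of $A(f)$, and so $J(f)\neq\partial A(f)$; and
\item the lower limit in \eqref{growth} is at least $q$.
\end{enumerate}
\end{theorem}

Had hollow components always been bounded, it would have followed that $J(f)$ is perfect and equal to $J(f^p)$; see \cite{NS1,BuFN}. Bergweiler and Nicks conjectured both properties, and proved them in the plane and under various extra hypotheses \cite[Theorems 1.6, 1.8, 1.10 and 1.11]{BN}. Our rings allow us to prove them in general. We do not address the parts of their conjecture that concern backward orbits.
\begin{theorem}\label{T:perfect}
Suppose that $f:\R^d\to\R^d$ is quasiregular and of transcendental type. Then $J(f)\cap\overline V$ has positive capacity for every open set $V$ that meets $J(f)$. In particular, $J(f)$ is perfect. Moreover $J(f^p)=J(f)$, for $p\in\N$.
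\end{theorem}

Section~\ref{S:defs} collects background material. Section~\ref{S:cover} contains a covering theorem, which is the main tool for the proof of Theorem~\ref{T:rings} in Section~\ref{S:rings}. In Section~\ref{S:blocks} we interpolate between power maps, and we use this to prove Theorems~\ref{T:sharp} and~\ref{T:unbounded} in Sections~\ref{S:sharp} and~\ref{S:unbounded}. Theorem~\ref{T:perfect} is proved in Section~\ref{S:perfect}.

\section{Definitions and background results}\label{S:defs}
We write $B(x,r)$ for an open ball, $B(r):=B(0,r)$, and $\omega$ for the area of the unit sphere. Rings are described by their logarithmic radii:
$$
\Omega(a,b):=\{x:a<\log|x|<b\}.
$$
The oscillation of $u$ on $X$ is $\osc(u,X)$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\subsection{Quasiregular maps}
Our general reference is \cite{Rickman}. A continuous map $g\in W^{1,d}_{loc}$ is \emph{quasiregular} if, almost everywhere,
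$$
\max_{|v|=1}|Dg(x)v|^d\leq K_OJ_g(x)\quad\text{and}\quad J_g(x)\leq K_I\min_{|v|=1}|Dg(x)v|^d.
$$
The least such constants are $K_O(g)$ and $K_I(g)$. Both are submultiplicative under composition, and $g$ is \emph{$K$-quasiregular} if both are at most $K$. Non-constant quasiregular maps are open and discrete. We always count preimages with multiplicity, that is, weighted by the local index. Note that
\begin{equation}\label{grad}
\big|\nabla\log|g-y|\big|^d\leq K_O(g)\frac{J_g}{|g-y|^d}\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{L:average}
Suppose that $0<r<r'$, that $g$ is $K$-quasiregular near $\overline{B(r')}$, and that $\log|g-y|$ omits the value $s$ on $\overline{B(r')}$. If $I\subset[s-L,s+L]$ is an interval, then
$$
\int_{B(r)\cap\{\log|g-y|\in I\}}\frac{J_g}{|g-y|^d}\leq\omega K|I|\left(\frac{L}{\log(r'/r)}\right)^{d-1}.
$$
\end{lemma}
\begin{proof}
Let $\nu(r,t)$ be the mean, over the points of $\partial B(y,e^t)$, of the number of preimages in $\overline{B(r)}$. By \cite[Lemma IV.1.1]{Rickman},
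$$
\nu(r,t)\leq\nu(r',s)+K_I(g)\big(|t-s|/\log(r'/r)\big)^{d-1}.
$$
Here $\nu(r',s)=0$, and by a change of variables the integral is at most $\omega\int_I\nu(r,t)\,dt$.
\end{proof}

If $g$ is $K$-quasiregular and $|g|>1$ in a domain $D$, then $u=\log|g|$ is a positive $\mathcal A$-harmonic function. It therefore satisfies the logarithmic Caccioppoli inequality
\begin{equation}\label{cacc}
\int_D\psi^d|\nabla\log u|^d\leq C(d,K)\int_D|\nabla\psi|^d,
\end{equation}
for Lipschitz $\psi\geq0$ with compact support in $D$; see \cite[Chapters 3 and 14]{HKM}. We also use Morrey's inequality on spheres: if $v\in W^{1,d}_{loc}$ is continuous, then for almost every $\rho$,
\begin{equation}\label{morrey}
|v(x)-v(x')|^d\leq C(d)\,|x-x'|\int_{\partial B(\rho)}|\nabla v|^d,\qfor x,x'\in\partial B(\rho).
\end{equation}

\subsection{Capacity}
For $E$ compact in an open set $G$, the \emph{capacity} $\capa(G,E)$ is the infimum of $\int|\nabla\psi|^d$ over $\psi\in C_0^\infty(G)$ with $\psi\geq1$ on $E$. Continuous functions in $W_0^{1,d}(G)$ may be used instead. For $r<R$ we have $\capa(B(R),\overline{B(r)})=\omega(\log R/r)^{1-d}$. If $g$ is non-constant and quasiregular, and each point of $g(E)$ has at least $n$ preimages in $E$, then \cite[Section II.10]{Rickman}
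\begin{equation}\label{martio}
\capa(g(G),g(E))\leq\frac{K_I(g)}{n}\capa(G,E).
\end{equation}
A closed set has \emph{zero capacity} if $\capa(G,E)=0$ for all its compact subsets $E$ and all bounded open $G\supset E$. Such sets have Hausdorff dimension zero. By \eqref{martio} and subadditivity, a closed set has zero capacity if it is covered by countably many quasiregular images of such sets.

\begin{lemma}\label{L:degree}
Suppose that $g:\R^d\to\R^d$ is non-constant and quasiregular, that $G$ is a bounded domain, and that $m:=\min_{\partial G}|g|>0$. Let $n$ be the number of zeros of $g$ in $G$.
\begin{enumerate}[(a)]
\item If $E\subset G$ is compact and non-empty, and $|g|\leq M$ on $E$, where $0<M<m$, then $n\geq1$ and $\capa(G,E)\leq K_O(g)\,n\,\omega(\log m/M)^{1-d}$.
\item If $n\geq1$, and $G'\supset\overline G$ is a bounded domain with $M':=\max_{\partial G'}|g|$, then $n\,\omega(\log M'/m)^{1-d}\leq K_I(g)\capa(G',\overline G)$.
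\end{enumerate}
\end{lemma}
\begin{proof}
By degree theory, every point of $B(m)$ has exactly $n$ preimages in $G$. For (a), truncate $\log(m/|g|)/\log(m/M)$ to $[0,1]$ to obtain a test function, and use \eqref{grad} and a change of variables. For (b), apply \eqref{martio} to $G'$ and $E=G\cap\{|g|\leq s\}$, where $s<m$. Since $g(E)=\overline{B(s)}$ and $g(G')\subset B(M')$, the result follows on letting $s\to m$.
\end{proof}

\subsection{Maps of transcendental type}
Let $f$ be of transcendental type. The set $J(f)$ is infinite \cite[Theorem 1.1]{BN}. Every open set that meets $J(f)$ contains a point of $A(f)$ \cite[Theorem 1.1]{BFN}, and a point with bounded orbit \cite[Theorem 1.3]{BN}. Also (see \cite[Section 2]{NS1}), for $R$ large,
\begin{equation}\label{Mgrowth}
\lim_{r\to\infty}\frac{\log M(r,f)}{\log r}=\infty\quad\text{and}\quad\lim_{k\to\infty}\frac1k\log\log M^k(R,f)=\infty.
\end{equation}
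\begin{lemma}\label{L:min}
If $t_j\to\infty$ and $\Omega(t_j-1,t_j+1)\subset QF(f)$, then $m(e^{t_j},f)\to\infty$.
\end{lemma}
\begin{proof}
On $\Omega(-1,1)$ the maps $x\mapsto f(e^{t_j}x)$ have bounded dilatation and omit the infinite set $J(f)$. So they form a normal family, by Miniowitz's theorem \cite[Theorem 5]{Min}. Every limit function takes the value $\infty$ on the unit sphere, and hence is identically $\infty$, by Hurwitz's theorem.
\end{proof}

\section{A covering theorem}\label{S:cover}
The following result will be applied to $f^k$, whose dilatation may grow exponentially in $k$. It is therefore essential that the dependence on $K$ is polynomial. The use of a doubling ball, and of disjointly supported potentials attached to omitted values, comes from proofs of Rickman's Picard theorem; see in particular \cite{Lewis,BP}.
\begin{theorem}\label{T:cover}
There is $C_0=C_0(d)$ with the following property. Suppose that $g$ is $K$-quasiregular and has no zeros near $\overline{B(z,\rho)}$. Put $u:=\log^+|g|$, and suppose that
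$$
\lambda_0:=\osc(u,B(z,\rho/16))\geq C_0K^{4d-2}.
$$
Then there are $\lambda\geq\lambda_0/2$ and $0\leq a<b$ such that $\Omega(a,b)\subset g(B(z,\rho))$,
$$
b-a\geq\frac{\lambda}{C_0K^{4d-2}}\quad\text{and}\quad b\leq u(z)+100\lambda.
$$
\end{theorem}
\begin{proof}
All constants in this proof depend only on $d$. We first pass to a ball on which the oscillation is doubling. Assume that $B(z,\rho)=B(1)$. Put $\delta(x):=1-|x|$ and $\varphi(x):=\osc(u,B(x,\delta(x)/16))$. Choose $x_*$ with $\delta\varphi\leq2\delta(x_*)\varphi(x_*)$ on $B(1)$, and put $\delta_*:=\delta(x_*)$ and $\lambda:=\varphi(x_*)$. Then $\lambda\geq\lambda_0/2$.

On $B_*:=B(x_*,\delta_*/2)$ we have $\varphi\leq4\lambda$, so sixteen steps along a segment show that $|u-u(x_*)|\leq64\lambda$ there. Next, move radially from $x_*$ to $0$ through the points where $\delta=\min\{1,(17/16)^j\delta_*\}$. This gives
$$
|u(x_*)-u(0)|\leq2\lambda\sum_{j\geq0}(16/17)^j=34\lambda.
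$$
Rescale $B_*$ to be the unit ball. We then have $u(\overline{B(1)})=[u_-,u_+]$, where
$$
\osc(u,B(1/8))=\lambda\leq u_+-u_-\leq128\lambda,
$$
and $u_+$ exceeds the original value $u(z)$ by at most $98\lambda$.

Let $N:=\lceil C_1K^{4d-2}\rceil$, where $C_1$ is large. Divide $[u_-,u_+]$ into consecutive closed intervals $I_1,\dots,I_N$ of equal length $T$. If $C_0$ is large in terms of $C_1$, then $T\geq2$ and $T\geq\lambda/(C_0K^{4d-2})$. It suffices to show that $g(\overline{B(1)})$ contains $\{y:\log|y|\in I_j\}$ for some $j$. Suppose, to the contrary, that for each $j$ there is $y_j\notin g(\overline{B(1)})$ with $\log|y_j|\in I_j$.

We begin by finding many intervals that are well covered. Put
$$
E_j:=\int_{B(1/4)\cap\{\log|g|\in I_j\}}\frac{J_g}{|g|^d}.
$$
Lemma~\ref{L:average}, with $y=0$ and $s=u_++1$, gives $E_j\leq CKT\lambda^{d-1}$. Since $g$ is open and has no zeros, $u$ satisfies the maximum and minimum principles. So its oscillation on $\partial B(r)$ is at least $\lambda$, for $1/8\leq r\leq1/4$. By \eqref{grad} and \eqref{morrey},
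$$
\sum_{j=1}^NE_j\geq\frac1K\int_{B(1/4)}|\nabla u|^d\geq\frac{c\lambda^d}{K}\geq\frac{cNT\lambda^{d-1}}{K}.
$$
It follows that at least $cN/K^2$ of the indices satisfy
\begin{equation}\label{heavy}
E_j\geq c_1T\lambda^{d-1}/K,
\end{equation}
where $c$ and $c_1$ do not depend on $C_1$. For large $C_1$ we can thus choose a set $\mathcal J$ of $q\geq cN/K^2\geq2$ such indices, all at least $3$ and all of the same parity.

Let $S:=c_2\lambda K^{-2/(d-1)}$, where $c_2\leq1$ is small and independent of $C_1$. For large $C_1$ we have $T\leq S$. Fix $j\in\mathcal J$, write $y=y_{j-2}$, and put
$$
v_j:=\log\frac{|y|}{2|g-y|}.
$$
We claim that $v_j\geq S$ somewhere in $\overline{B(1/2)}$. If not, then $\log|g-y|$ omits the value $s=\log(|y|/2)-S$ there. Where $\log|g|\in I_j$ we have $|y|\leq e^{-2}|g|$, and so $|g|/2\leq|g-y|\leq2|g|$. At such points $\log|g-y|$ lies in an interval of length at most $2T$, contained in $[s,s+5S]$. Lemma~\ref{L:average} now gives
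$$
E_j\leq CKTS^{d-1}=Cc_2^{d-1}T\lambda^{d-1}/K.
$$
For small $c_2$ this contradicts \eqref{heavy}, and the claim follows.

Let $w_j:=\min\{S,\max\{v_j,0\}\}$. By \eqref{grad} and Lemma~\ref{L:average}, with $s=u_++1$ and $L\leq C\lambda$,
\begin{equation}\label{energy}
\int_{B(3/4)}|\nabla w_j|^d\leq CK^2S\lambda^{d-1}.
\end{equation}
The balls $B(y_{j-2},|y_{j-2}|/2)$, for $j\in\mathcal J$, are disjoint, and hence so are the sets $\{w_j>0\}$.

Let $1/2<r<3/4$. Since $g$ is open and omits $y_{j-2}$, the claim gives $x_j\in\partial B(r)$ with $w_j(x_j)=S$. Then $w_j(x_i)=0$, for $i\neq j$. Put $\delta_j:=\min_{i\neq j}|x_i-x_j|$. The balls $B(x_j,\delta_j/2)$ are disjoint and centred on $\partial B(r)$, so $\sum\delta_j^{d-1}\leq C$. H\"older's inequality gives $\sum\delta_j^{-1}\geq cq^{d/(d-1)}$. Hence, by \eqref{morrey}, for almost every such $r$,
$$
\sum_{j\in\mathcal J}\int_{\partial B(r)}|\nabla w_j|^d\geq cS^dq^{d/(d-1)}.
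$$
Integrating in $r$ and using \eqref{energy}, we obtain $q^{1/(d-1)}\leq CK^2(\lambda/S)^{d-1}\leq CK^4$. Thus $N\leq CK^{4d-2}$, with $C$ independent of $C_1$. This is a contradiction when $C_1$ is large.
\end{proof}

\section{Proof of Theorem~\ref{T:rings}}\label{S:rings}
In this section $f$ is of transcendental type, $\kappa=\kappa(f)$, and constants may depend on $f$ and $U_0$ but not on $k$. We first find one large ring, and then follow it under iteration.
\begin{lemma}\label{L:first}
Suppose that $U_0$ is a hollow quasi-Fatou component of $f$. Then, for all large $k$, the set $f^k(U_0)$ contains a ring $\Omega(b-b^{3/4},b)$, where $b\to\infty$ as $k\to\infty$.
\end{lemma}
\begin{proof}
A bounded complementary component of $U_0$ meets $J(f)$, and is contained in a bounded domain $G$ with $\partial G\subset U_0$; see the proof of \cite[Theorem 1.4]{NS1}. Choose a bounded domain $G'\supset\overline G$ and a compact connected set $X$ with $\overline{G'}\setminus G\subset X\subset U_0$. Fix $x_0\in G\cap J(f)$, and put
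$$
g:=f^k-x_0,\qquad u:=\log^+|g|,\qquad H:=\max_Xu,\qquad \lambda_X:=\osc(u,X).
$$
Note that $g$ has no zeros in $U_0$.

Choose $x_1\in G$ with bounded orbit, and take a large $R$ such that this orbit lies in $B(R)$. Since $G$ meets $A(f)$, there is $\ell$ such that $\max_{\partial G}|f^k|\geq M^{k-\ell}(R,f)$, for $k>\ell$. Take a closed ball $E\subset G$ about $x_1$ with $f^{\ell+1}(E)\subset B(R)$. Then $|f^k|\leq M^{k-\ell-1}(R,f)$ on $E$. By \eqref{Mgrowth},
\begin{equation}\label{Hbig}
\frac1k\log H\to\infty,
\end{equation}
and $|g|\leq e^{H/4}$ on $E$ for large $k$.

We claim that $\lambda_X\geq c\kappa^{-k}H$. This is clear if $\min_Xu\leq H/2$. Otherwise $|g|>e^{H/2}$ on $X$, which contains $\partial G$ and $\partial G'$. If $g$ has $n$ zeros in $G$, then Lemma~\ref{L:degree} gives
$$
\capa(G,E)\leq K_O(f)^kn\,\omega(H/4)^{1-d}\quad\text{and}\quad n\,\omega\lambda_X^{1-d}\leq K_I(f)^k\capa(G',\overline G).
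$$
Eliminating $n$ proves the claim.

Cover $X$ by finitely many balls $B(z,\rho/16)$, independent of $k$, with $z\in X$ and $\overline{B(z,\rho)}\subset U_0$. Since $X$ is connected, $u$ has oscillation at least $c\kappa^{-k}H$ on one of them. By \eqref{Hbig}, Theorem~\ref{T:cover} applies for large $k$. It gives $\lambda\geq C^{-k}H$ and a ring $\Omega(a',b')\subset g(U_0)$ with
$$
b'\geq b'-a'\geq C^{-k}\lambda\quad\text{and}\quad b'\leq H+100\lambda\leq C^k\lambda.
$$
Thus $\frac1k\log b'\to\infty$, and $b'-a'\geq C^{-2k}b'\geq(b')^{4/5}$ for large $k$. Since $f^k(U_0)\supset x_0+\Omega(a',b')$, the lemma holds with $b=b'-1$.
\end{proof}

\begin{lemma}\label{L:step}
There are $a_*$ and $C$ with the following property. Suppose that $a\geq a_*$, that $b-a\geq b^{3/4}$, and that $\Omega(a,b)\subset QF(f)$. Then there are $s<t$ in $(a,b)$, with $t\geq b/2$, such that $\hat a:=\log M(e^s,f)$ and $\hat b:=\log m(e^t,f)$ satisfy
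$$
\hat b\geq\tfrac12\log M(e^t,f),\qquad\Omega(\hat a,\hat b)\subset f(\Omega(a,b)),
$$
and
\begin{equation}\label{step}
1-\frac{\hat a}{\hat b}\geq\frac{1-Cb^{-1/4}}{\kappa}\left(1-\frac ab\right).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:min} we may assume that $|f|>\max\{1,M(1,f)\}$ on $\Omega(a+1,b-1)$. Put $u:=\log|f|$ and $\Delta:=b^{1/2}$. Let $\psi$ be the piecewise linear function of $\log|x|$ that vanishes outside $[a+2,a+2+3\Delta]$ and equals $1$ on the middle third $I$ of this interval. By \eqref{morrey} and \eqref{cacc},
$$
\int_I\osc(\log u,\partial B(e^\tau))^d\,d\tau\leq C\int|\nabla\psi|^d\leq C\Delta^{1-d}.
$$
So the oscillation is at most $C/\Delta$ for some $\tau=s\in I$. In the same way it is at most $C/\Delta$ for some $\tau=t\in[b-2-2\Delta,b-2-\Delta]$. Hence
\begin{equation}\label{round}
\log M(e^\tau,f)\leq(1+C/\Delta)\log m(e^\tau,f),\qfor\tau\in\{s,t\}.
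\end{equation}
In particular $\hat b\geq\frac12\log M(e^t,f)$, if $a_*$ is large.

The balls $B(e^s)$ and $B(e^t)$ contain the same number $n$ of zeros of $f$. Put $\nu:=n^{1/(d-1)}$. Lemma~\ref{L:degree}(a), with $E=\overline{B(1)}$, shows that $n\geq1$ and that, for $\tau\in\{s,t\}$,
\begin{equation}\label{upper}
\log m(e^\tau,f)\leq\log M(1,f)+K_O(f)^{1/(d-1)}\nu\tau\leq K_O(f)^{1/(d-1)}\nu b.
\end{equation}
Lemma~\ref{L:degree}(b) gives
$$
\log M(e^t,f)-\log m(e^s,f)\geq K_I(f)^{-1/(d-1)}\nu(t-s).
$$
By \eqref{round} and \eqref{upper}, interchanging $M$ and $m$ here costs at most $C\nu b^{1/2}$. Therefore
$$
\hat b-\hat a\geq K_I(f)^{-1/(d-1)}\nu\,(b-a-Cb^{1/2}).
$$
Dividing by the bound \eqref{upper} for $\hat b$, and using $b-a\geq b^{3/4}$, gives \eqref{step}. Finally, each point of $\Omega(\hat a,\hat b)$ has $n$ preimages in $B(e^t)$ and none in $\overline{B(e^s)}$.
\end{proof}

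\begin{proof}[Proof of Theorem~\ref{T:rings}]
By \eqref{Mgrowth} we may increase $a_*$ so that, in Lemma~\ref{L:step}, we have $Cb^{-1/4}\leq1/2$, $\hat a\geq a$ and $\hat b\geq(2\kappa)^4b$. Then \eqref{step} gives
$$
1-\hat a/\hat b\geq(2\kappa)^{-1}b^{-1/4}\geq\hat b^{-1/4},
$$
so the new ring again satisfies the hypotheses of that lemma.

Start with a ring $\Omega(a_{k_0},b_{k_0})\subset f^{k_0}(U_0)$ from Lemma~\ref{L:first}, where $k_0$ is large. Repeated use of Lemma~\ref{L:step} gives rings $\Omega(a_k,b_k)\subset f^k(U_0)$, for $k\geq k_0$. Put $r_k:=e^{a_k}$ and $R_k:=e^{b_k}$. Parts (a) and (c) are immediate. Since $b_{k+1}\geq16b_k$, the product $\prod(1-Cb_k^{-1/4})$ is positive. So \eqref{step} yields $1-a_k/b_k\geq c\kappa^{-k}$, and (b) follows.
\end{proof}

\section{Interpolation between power maps}\label{S:blocks}
Write points of $\R^d$ as $w=(y,s)\in\R^{d-1}\times\R$, and let $e_d=(0,1)$. Fix a bi-Lipschitz map $h$ from $[-1,1]^{d-1}$ onto the upper unit hemisphere, with $h(y)=(y,\sqrt{1-|y|^2})$ near $0$. Extend $h$ to $\R^{d-1}$ by reflecting in the faces of the cube and in the equator. The \emph{Zorich map} $Z(y,s):=e^sh(y)$ is quasiregular, with $Z(0)=e_d$ and $DZ(0)$ the identity.

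For odd $n$, Mayer's \emph{power map} \cite{Mayer} is defined by $p_n(Z(w))=Z(nw)$ and $p_n(0)=0$. These maps have dilatation bounded independently of $n$, and $p_n$ has degree $n^{d-1}$. Also $p_m\circ p_n=p_{mn}$, $|p_n(x)|=|x|^n$, and $p_n(rx)=r^np_n(x)$ for $r>0$.

Interpolations between power maps were given by Drasin and Sastry \cite{DS}, and for $d=3$ by Burkart, Fletcher and Nicks \cite{BuFN}. We need control in a cone, and obtain it by moving the fixed point $e_d$ of $p_m$ to the origin. With $Q_m$ as below, $Q_m\circ p_n$ interpolates between $p_n$ and a multiple of $p_{mn}$.
\begin{lemma}\label{L:Q}
There are constants $C_2>e^2$ and $\varepsilon\in(0,1/4)$, and quasiregular maps $Q_m:\R^d\to\R^d$, for odd $m\geq3$, with dilatation bounded independently of $m$, such that, with $L_m:=\log(C_2m)$:
\begin{enumerate}[(i)]
\item $Q_m(x)=x$, for $|x|\leq e^2$;
\item $Q_m(x)=\gamma_mp_m(x)$, for $\log|x|\geq L_m$, where $-mL_m\leq\log\gamma_m\leq0$; and
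\item $|Q_m(x)|\geq e^2$ if $\log|x|\geq L_m$, or if $x=Z(y,s)$ with $|y|<\varepsilon$ and $s\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi:\R^d\to[0,1]$ be smooth, equal to $1$ on $B(2)$ and to $0$ outside $B(10)$, with $|\nabla\chi|\leq1/4$. Put
$$
\tau(x):=x+\chi(x)e_d+\chi(x/\delta)\big(Z(x)-e_d-x\big).
$$
Fix $\delta<1/5$ so small that the last term has Lipschitz constant at most $1/4$. Then $\tau$ is a sense-preserving bi-Lipschitz homeomorphism of $\R^d$, with Lipschitz constant at most $3/2$. It equals $Z$ on $B(2\delta)$ and is the identity outside $B(10)$. Hence $P_m:=\tau^{-1}\circ p_m\circ\tau$ has bounded dilatation, $P_m(x)=mx$ for $|x|\leq\delta/m$, and $P_m(x)=p_m(x)$ for $|x|\geq10$.

Choose $\varepsilon$ so that $x_d\geq3|x|/4$ on the cone $\Sigma:=\{Z(y,s):|y|<\varepsilon\}$. On $\Sigma$ we have $|\tau(x)|\geq1+\min\{|x|,2\}/2$. So if $x\in\Sigma$ and $|x|\geq\delta/m$, then $|p_m(\tau(x))|\geq1+\delta/2$. Since $|\tau(0)|=1$, this gives $|P_m(x)|\geq\delta/3$. The lemma now holds with
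$$
\eta:=\frac{\delta}{3e^2},\qquad Q_m(x):=\frac1\eta P_m\Big(\frac{\eta x}{m}\Big),\qquad C_2:=\frac{10}{\eta},\qquad\gamma_m:=\frac1\eta\Big(\frac\eta m\Big)^m.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{T:sharp}}\label{S:sharp}
As in the examples of Kisaka and Shishikura \cite{KS}, the components will be rings on which $f$ resembles a power map. The new feature is that $f$ compresses radially on these rings and stretches radially between them.

To obtain the exact dilatation we first adjust the power maps. There is a bi-Lipschitz map $h^*$ from $[-1,1]^{d-1}$ onto the upper hemisphere with constant Jacobian. For $d=2$ this is clear. For $d\geq3$, compose a volume-preserving bi-Lipschitz map from the cube to a ball \cite{GHKR} with the radial equal-area projection. Extend $h^*\circ h^{-1}$ by reflection and homogeneity to a bi-Lipschitz map $\Theta$ of $\R^d$ that preserves $|x|$. In this section only, we replace $p_n$ and $Q_3$ by their conjugates under $\Theta$. Parts (i) and (ii) of Lemma~\ref{L:Q} and the first case of (iii) remain true. On the unit sphere, $p_n$ now has singular values $n\sigma_1,\dots,n\sigma_{d-1}$ almost everywhere, where $\prod\sigma_i=1$ and $1/C(d)\leq\sigma_i\leq C(d)$.

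Put $\alpha:=K^{1/(d-1)}$. We assemble $f$ from two kinds of piece, in which $n\geq n_0$ are odd and $n_0\geq3\max\{\alpha,L_3\}$. Below, $\theta$ denotes a unit vector.

A \emph{power piece} of order $n$, on an interval of values of $t$, is a map
\begin{equation}\label{piece}
f(e^t\theta)=e^{\Lambda(t)}p_n(\theta),\quad\text{with }\Lambda\text{ affine}.
\end{equation}
Up to a common factor, its singular values are $\Lambda'/n,\sigma_1,\dots,\sigma_{d-1}$. Let $\alpha$ be large. If $\Lambda'=n\alpha$, then $K_O=\alpha^{d-1}$ and $K_I\leq C(d)^d\alpha$. If $\Lambda'=n/\alpha$, then $K_I=\alpha^{d-1}$ and $K_O\leq C(d)^d\alpha$. For $d=2$ we have $\sigma_1=1$, so both dilatations equal $\alpha$. In all cases both are at most $K$.

A \emph{transition piece} on $[t,t+1]$ is a map $f(x)=e^{\Lambda(t)}Q_3(p_n(e^{-t}x))$. Its dilatation is bounded in terms of $d$, and so is at most $K$. It has the form \eqref{piece} at both ends, with orders $n$ and $3n$, and $\Lambda(t+1)=\Lambda(t)+3n+\log\gamma_3\geq\Lambda(t)$. Its image contains $B(e^{\Lambda(t)})$. Indeed $Q_3$ has degree greater than one, so by (i) and (iii) every point of $B(1)$ has a preimage under $Q_3$ in $\Omega(0,L_3)$.

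Choose an infinite set $\mathcal S\subset\N$ so sparse that $s(k):=\operatorname{card}(\mathcal S\cap[1,k-1])$ satisfies $3^{s(k)}/\beta_k\to0$. Put $a_0=1$, $b_0=2$ and $\Lambda(a_0)=10$, and let $f=e^{\Lambda(0)}p_{n_0}$ on $B(1)$. For $k=0,1,\dots$ in turn, continue $f$ continuously as follows.
\begin{itemize}
\item On $[a_k-1,b_k+1]$ use a power piece of order $n_k$ and slope $n_k/\alpha$. Put $a_{k+1}:=\Lambda(a_k)$ and $b_{k+1}:=\Lambda(b_k)$.
\item On $[b_k+1,b_k+2]$ use a transition piece.
\item On $[b_k+2,a_{k+1}-2]$ use a power piece of order $3n_k$ and slope $3n_k\alpha$.
\item On $[a_{k+1}-2,a_{k+1}-1]$, if $k+1\in\mathcal S$, use a transition piece and put $n_{k+1}:=9n_k$. Otherwise continue the previous piece and put $n_{k+1}:=3n_k$.
\end{itemize}
The gaps $\Delta_k:=a_{k+1}-b_k$ satisfy $\Delta_0=8$ and
\begin{equation}\label{gaps}
\Delta_{k+1}\geq3n_k\alpha(\Delta_k-4)\geq2\Delta_k,
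\end{equation}
so the construction makes sense. The resulting map has $K_I(f)=K_O(f)=K$ and $\kappa(f)=\alpha^2$. It has infinitely many zeros, and so is of transcendental type.

Put $U_k:=\Omega(a_k,b_k)$. Since $f(U_k)=U_{k+1}$, these rings lie in $QF(f)$. We claim that their boundaries lie in $J(f)$. Let $V$ be a neighbourhood of a point with $\log|x|=b_k$. The slopes $n_i/\alpha$ are at least $3$, and $p_n$ maps a given open subset of the sphere onto the whole sphere when $n$ is large. Hence $f^{i-k}(V)$ contains $\{b_i\leq\log|x|\leq b_i+1\}$, for all large $i$. The next image contains the transition ring $\{b_{i+1}+1\leq\log|x|\leq b_{i+1}+2\}$, and the one after that contains $B(e^{b_{i+2}})$. So $\bigcup_jf^j(V)=\R^d$. The same argument applies where $\log|x|=a_k$, using the transition pieces on $[a_i-2,a_i-1]$, for $i\in\mathcal S$. Thus each $U_k$ is a quasi-Fatou component.

Finally, $b_k-a_k=\alpha^{-k}n_0\cdots n_{k-1}$. By \eqref{gaps} the product $\prod(1-4/\Delta_j)$ is positive, and so
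$$
a_k\geq\Delta_{k-1}\geq c\prod_{j=0}^{k-2}3n_j\alpha=c\,\alpha^{k-1}3^{-s(k)}n_1\cdots n_{k-1}.
$$
Therefore $b_k/a_k\leq1+C3^{s(k)}\alpha^{-2k}\leq1+\beta_k\kappa(f)^{-k}$, for large $k$. \qed

\section{Proof of Theorem~\ref{T:unbounded}}\label{S:unbounded}
We first build a map $g$ which sends each of a sequence of rings into the next. We then precompose with a quasiconformal map that contracts strongly at one point between each pair of rings. This opens a channel in the quasi-Fatou set along the positive $x_d$-axis.

Let $n_0$ be a large odd integer. Put $m_k:=n_k^q$, $n_{k+1}:=n_km_k$ and $\ell_k:=L_{m_k}$. Then $\ell_k\leq n_k$ and $\ell_{k+1}\leq(q+1)\ell_k$. Put $t_0:=5$, $t_1:=5n_0$ and
$$
t_{k+2}:=t_{k+1}+n_{k+1}(t_{k+1}-t_k)+\log\gamma_{m_k}.
$$
Since $-n_{k+1}\leq\log\gamma_{m_k}\leq0$, induction gives
\begin{equation}\label{tk}
t_k+4n_k\leq t_{k+1}\leq n_kt_k.
\end{equation}
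Define $g:=p_{n_0}$ for $\log|x|\leq t_0-1$, and
\begin{equation}\label{gdef}
g(x):=e^{t_{k+1}}Q_{m_k}\big(p_{n_k}(e^{-t_k}x)\big),\qfor t_k-1\leq\log|x|\leq t_{k+1}-1.
\end{equation}
Let $D_k:=\Omega(t_k+1,t_{k+1}-1)$. By Lemma~\ref{L:Q}(ii) and the definition of $t_{k+2}$,
\begin{equation}\label{gpower}
g(x)=e^{t_{k+2}}p_{n_{k+1}}(e^{-t_{k+1}}x),\qfor x\in\overline{D_k}.
\end{equation}
By Lemma~\ref{L:Q}(i), the formulae therefore match, and \eqref{gdef} also holds for $t_k-2\leq\log|x|\leq t_k-1$. So $g$ is quasiregular. By Lemma~\ref{L:Q}(iii) and \eqref{gpower},
\begin{equation}\label{gD}
t_{k+1}+2\leq\log|g|\leq t_{k+2}-n_{k+1}\quad\text{on }\overline{D_k}.
\end{equation}

Put $\varepsilon_k:=\varepsilon/\ell_k$ and $\zeta:=\varepsilon_0/(2n_0^2)$. We may assume that $\zeta\leq1/(q+1)$, so that $\zeta\varepsilon_k\leq\varepsilon_{k+1}$. We define two quasiconformal self-maps of the beam $\{(y,s):|y|\leq1\}$, each of which is the identity on its boundary. With $w_k:=(0,t_k)$, let
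$$
\Xi(w_k+w):=w_k+|w|^{q+1}w,\qfor|w|\leq1\text{ and }k\geq0,
$$
and let $\Xi$ be the identity elsewhere. Let $\Psi(y,s):=(\psi(|y|)y,s)$, where $\psi=\zeta$ on $[0,1/2]$, and $\psi$ increases linearly to $1$ on $[1/2,1]$. Let $\phi:=Z\circ\Psi\circ\Xi\circ Z^{-1}$ on the image of the beam, and let $\phi$ be the identity elsewhere. Then $\phi$ is quasiconformal, and $|\phi(x)|=|x|$ unless $|\log|x|-t_k|<1$ for some $k$.

Our map is $f:=g\circ\phi$. By \eqref{gpower} it has at least $n_k^{d-1}$ zeros for each $k$, and so is of transcendental type. Define
\begin{align*}
V_k&:=e^{t_k}Z\big(\{w:|w|<1/n_k\}\cup\{(y,s):|y|<\varepsilon_k|s|,\ |s|<2\}\big),\\
Y&:=Z\big(\{(y,s):|y|<1/2,\ s<t_0-1\}\big),\\
W&:=B(1)\cup Y\cup\bigcup_{k\geq0}(V_k\cup D_k).
\end{align*}
We claim that $f(W)\subset W$. Clearly $f(B(1))\subset B(1)$, and $f(D_k)\subset D_{k+1}$ by \eqref{gD}.

Next let $x=Z(y,s)\in Y$. Then $f(x)=Z(y',s')$, where $|y'|<n_0\zeta=\varepsilon_0/(2n_0)$ and $s'=n_0s<t_1-1$. So $f(x)$ lies in $Y$ if $s'<t_0-1$, in $V_0$ if $|s'-t_0|\leq1$, and in $D_0$ otherwise.

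Now let $x=e^{t_k}Z(w)\in V_k$. Then $\phi(x)=e^{t_k}Z(w'/n_k)$ for a point $w'=(y',s')$, and
$$
f(x)=e^{t_{k+1}}Q_{m_k}(Z(w')).
$$
If $|w|<1/n_k$, then $|w'|<n_k\cdot n_k^{-q-2}=1/n_{k+1}$, and so $f(x)\in V_{k+1}$. Otherwise $w$ lies in the double cone, and then $|y'|<\zeta\varepsilon_k|s'|$ and $|s'|<2n_k$. There are three cases.
\begin{itemize}
\item If $|s'|<2$, then $f(x)=e^{t_{k+1}}Z(w')\in V_{k+1}$.
\item If $s'\leq-2$, then $\log|f(x)|=t_{k+1}+s'$, and so $f(x)\in D_k$ by \eqref{tk}.
\item If $s'\geq2$, then either $s'\geq\ell_k$ or $|y'|<\varepsilon$. So $\log|f(x)|\geq t_{k+1}+2$, by Lemma~\ref{L:Q}(iii). Also $\log|f(x)|\leq t_{k+2}-n_{k+1}$, by \eqref{gD} and the maximum principle. Hence $f(x)\in D_{k+1}$.
\end{itemize}
This proves the claim.

The set $W$ is open and omits a neighbourhood of $-e^{t_0}e_d$, so $W\subset QF(f)$. It is connected, because it contains the ray $[0,\infty)e_d$, and each of its pieces is connected and meets this ray. Thus $W$ lies in an unbounded quasi-Fatou component $U$. For large $k$ the ring $D_k\subset U$ surrounds a point of $J(f)$, and so $U$ is hollow. This proves (a).

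The origin is an attracting fixed point in $U$. On each $D_k$ we have $|f(x)|=M(|x|,f)$, and so $D_0\subset A(f)$. Since $U$ is connected, it meets $\partial A(f)$. This proves (b).

Finally, suppose that $t_k+2\leq\log r\leq t_{k+1}+2$. Then $\log M(r,f)\geq n_{k+1}$, by \eqref{gpower} and \eqref{gD}. By \eqref{tk}, $\log r\leq7n_0\cdots n_k\leq7n_{k+1}^{1/q}$. This proves (c). \qed

\section{Proof of Theorem~\ref{T:perfect}}\label{S:perfect}
We first show that $J(f)$ has positive capacity. Suppose not. Then $J(f)$ has Hausdorff dimension zero, so some sphere about a point of $J(f)$ lies in $QF(f)$. Hence $f$ has a hollow quasi-Fatou component. By Lemmas~\ref{L:first} and~\ref{L:step}, there are arbitrarily large $r$ with $\log m(r,f)\geq\frac12\log M(r,f)$. By \eqref{Mgrowth} and Lemma~\ref{L:degree}(a), we can fix $r$ so that $m(r,f)>2r$, the ball $B:=B(2r)$ meets $J(f)$, and $f$ has $n>K_I(f)$ zeros in $B(r)$. Every point of $B$ then has exactly $n$ preimages in $B(r)$.

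We adapt the equilibrium measure that Okuyama and Pankka \cite{OP} constructed for uniformly quasiregular maps. For continuous $\varphi\in W^{1,d}(B)$, put
$$
\mathcal L\varphi(y):=\frac1n\sum_{x\in B(r),\ f(x)=y}\varphi(x),\qfor y\in B,
$$
with multiplicities. This push-forward is continuous, belongs to $W^{1,d}_{loc}(B)$, and can be differentiated almost everywhere along the local inverse branches of $f$; see \cite[Chapter 14]{HKM}. Jensen's inequality and a change of variables then give
\begin{equation}\label{contract}
\int_B|\nabla\mathcal L\varphi|^d\leq\frac{K_I(f)}{n}\int_B|\nabla\varphi|^d.
\end{equation}
Write $\av$ for the mean over $B$. By Gehring's theorem, $J_f\in L^p(B)$ for some $p>1$. So the Sobolev--Poincar\'e inequality gives
$$
|\av\mathcal L\varphi-\av\varphi|\leq C\int_{B(r)}|\varphi-\av\varphi|\,J_f\leq C\|\nabla\varphi\|_{L^d(B)}.
$$
Together with \eqref{contract}, this shows that $\mathcal L^j\varphi$ converges in $W^{1,d}(B)$ to a constant $\mu(\varphi)$, with $|\mu(\varphi)|\leq C\|\varphi\|_{W^{1,d}(B)}$. The functional $\mu$ is positive, satisfies $\mu(1)=1$, and depends only on the values of $\varphi$ in $B(r)$. So it is a probability measure with support $X\subset\overline{B(r)}$. If $\varphi\in C_0^\infty(B)$ and $\varphi\geq1$ on $X$, then $1\leq\mu(\varphi)\leq C\|\nabla\varphi\|_{L^d(B)}$. Hence $X$ has positive capacity.

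We obtain a contradiction by showing that $X\subset J(f)$. Let $V$ be an open neighbourhood of a point of $X$, and put $O:=\bigcup_{j\geq1}f^j(V)$. Choose $\varphi\in C_0^\infty(V)$ with $\mu(\varphi)=1$. The continuous functions $1-\mathcal L^j\varphi$ equal $1$ on $B\setminus O$ and tend to $0$ in $W^{1,d}(B)$. Multiplying by a cut-off function, we see that every compact subset of $B\setminus O$ has zero capacity. Since $f(O)\subset O$, we have
$$
\R^d\setminus O\subset\Big(\R^d\setminus\bigcup_{j\geq1}f^j(B)\Big)\cup\bigcup_{j\geq1}f^j(B\setminus O).
$$
As $B$ meets $J(f)$, it follows that $\R^d\setminus O$ has zero capacity. So $X\subset J(f)$, as required.

Now let $V$ be any open set that meets $J(f)$. By complete invariance, $J(f)$ is covered by the sets $f^j(J(f)\cap\overline V)$ together with a set of zero capacity. So $J(f)\cap\overline V$ has positive capacity, and $J(f)$ has no isolated points.

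Finally, it is clear that $J(f^p)\subset J(f)$. By Rickman's theorem, $f$ omits only finitely many values. So if the complement of an open set $O$ has zero capacity, then the same is true of the complement of $f(O)$. It follows that if $f^j(x)\in J(f^p)$, then $x\in J(f^p)$. Suppose that an open set $V$ meets $J(f)$. Since $J(f^p)$ has positive capacity, some $f^j(V)$ meets $J(f^p)$, and hence so does $V$. As $J(f^p)$ is closed, we conclude that $J(f)\subset J(f^p)$. \qed

\end{document}
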